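\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\dimc}{\dim_{\mathrm{comb}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ulim}{\lim\nolimits_\omega}
\numberwithin{equation}{section}

\title[Convex hulls and combinatorial dimension]{Non-compact convex hulls\\ begin in combinatorial dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed convex hulls in metric spaces of finite combinatorial dimension. We construct an injective metric space of combinatorial dimension three with three points whose closed convex hull is non-compact for every conical bicombing, and in particular for the unique convex one. This answers a question of Basso, Krifka and Soultanis. The dimension is optimal: in a complete space of combinatorial dimension at most two with a convex bicombing, every compact set has compact closed convex hull.
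\end{abstract}

\maketitle

\section{Introduction}

Let \((X,d)\) be a metric space. A \textit{bicombing} \(\sigma\) on \(X\) assigns to any \(x,y\in X\) a constant speed geodesic \(\sigma_{xy}\colon[0,1]\to X\) from \(x\) to \(y\). In the terminology of Descombes and Lang \cite{DL}, it is \textit{conical} if
\begin{equation}\label{eq:conical}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\le(1-t)\,d(x,x')+t\,d(y,y')
\end{equation}
for all \(x,y,x',y'\in X\) and \(t\in[0,1]\). It is \textit{convex} if, more strongly, the left-hand side is always a convex function of \(t\). A set is \textit{\(\sigma\)-convex} if it contains \(\sigma_{xy}\) whenever it contains \(x\) and \(y\). The \textit{closed \(\sigma\)-convex hull} of \(A\subset X\) is the smallest closed \(\sigma\)-convex set containing \(A\).

Gromov \cite[6.B\(_1\)(f)]{Gromov} asked whether compact subsets of complete CAT(0) spaces have compact closed convex hulls. Basso, Krifka and Soultanis \cite[Theorem~1.2]{BKS} showed that the corresponding statement for conical bicombings fails for finite sets. Recently, Goodwin \cite{Goodwin} answered Gromov's question itself in the negative, and Lytchak \cite{Lytchak} and Goodwin showed that three points suffice.

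Injective metric spaces form a second major class of spaces with conical bicombings. Their natural notion of dimension is the \textit{combinatorial dimension} \(\dimc\) of Dress \cite{Dress}, which we recall in Section~\ref{sec:prelim}. If it is finite, then there is at most one convex bicombing, and subsegments of its geodesics again belong to it \cite[Theorem~1.2]{DL}. Convex hulls are then determined by the metric, as they are in CAT(0) spaces. The following question is raised in the introduction of \cite{BKS}.

\begin{question}[Basso--Krifka--Soultanis]\label{qe:BKS}
Can a finite subset of an injective metric space of finite combinatorial dimension have a non-compact closed convex hull with respect to the convex bicombing?
\end{question}

The earlier examples do not decide this. In the injective example of \cite{BKS}, already two points have a non-compact hull, so its bicombing is not closed under taking subsegments. The spaces of Goodwin and Lytchak contain Euclidean discs, so every space containing them has infinite combinatorial dimension. Our main result answers Question~\ref{qe:BKS} affirmatively, and for all conical bicombings at once.

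\begin{theorem}\label{thm:main}
There is an injective metric space \(X\) with \(\dimc X=3\) and a three-point set \(A\subset X\) with the following properties:
\begin{enumerate}
\item \(X\) admits a unique convex bicombing;
\item for every conical bicombing \(\sigma\) on \(X\), the closed \(\sigma\)-convex hull of \(A\) is not compact.
\end{enumerate}
\end{theorem}

The number of points is optimal, because the hull of two points with respect to the convex bicombing is a segment. Our second result shows that the dimension is optimal as well.

\begin{theorem}\label{thm:two}
Let \(X\) be a complete metric space with \(\dimc X\le2\), and let \(\sigma\) be a convex bicombing on \(X\). Then the closed \(\sigma\)-convex hull of every compact subset of \(X\) is compact.
\end{theorem}

By contrast, the CAT(0) examples of \cite{Goodwin,Lytchak} have topological dimension two.

The space in Theorem~\ref{thm:main} is the injective hull of a countable metric space \((M,d)\) whose non-zero distances lie in \([1,2]\). We construct \(M\) in Section~\ref{sec:construction} and bound its dimension in Section~\ref{sec:dimension}. The overall scheme is that of Goodwin and Lytchak, which has a precursor in work of Monod \cite{Monod}. Three points generate a large finite seed, and infinitely many further generations are then attached along a graph of large girth, with summable losses. In the CAT(0) setting the losses are small because the new sectors have small angles. Here they are small for a different reason. Each new vertex has \(m\) parents, and an arbitrarily small perturbation of the metric reduces the loss to order \(1/m\); see Section~\ref{sec:hull}. Section~\ref{sec:two} provides the tools for Theorem~\ref{thm:two}, and both theorems are proved in Section~\ref{sec:proofs}.

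\section{Bicombings and injective hulls}\label{sec:prelim}

We write \(B(x,r)\) for closed balls. A metric space is \textit{injective} if and only if every family of balls \(B(x_i,r_i)\) with \(d(x_i,x_j)\le r_i+r_j\) has a common point. Such spaces are complete and contractible, and they admit conical bicombings. The \textit{injective hull} of \(X\) is
\[
\E(X)=\big\{f\colon X\to\R : f(y)=\sup\nolimits_{x\in X}(d(x,y)-f(x))\text{ for all }y\in X\big\}
\]
with the supremum metric. It is injective, it contains \(X\) via \(x\mapsto d(x,\cdot)\), and \(d(f,x)=f(x)\). Every function \(f\) with \(f(x)+f(y)\ge d(x,y)\) for all \(x,y\) dominates an element of \(\E(X)\). Every isometric embedding of \(X\) into an injective space extends to one of \(\E(X)\). See \cite{Isbell,Lang} for these facts.

If \(F\) is finite, then \(\E(F)\) is a finite polyhedral complex. The open cell containing \(f\) has one degree of freedom for each bipartite component of the graph of all pairs with \(f(x)+f(y)=d(x,y)\); see \cite[Section~4]{DL}. One defines \(\dimc X\) as the supremum of \(\dim\E(F)\) over all finite \(F\subset X\).

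A curve is \textit{straight} if every distance function \(d(z,\cdot)\) is convex along it. The geodesics of a convex bicombing are straight. We use the following results of Descombes and Lang \cite[Theorems~1.1 and~1.2, Lemma~3.1, Proposition~4.3]{DL}.

\begin{theorem}[Descombes--Lang]\label{thm:DL}
Let \(X\) be a metric space.
\begin{enumerate}
\item If \(X\) is proper and admits a conical bicombing, then it admits a convex one.
\item Straight curves in \(X\) are straight in \(\E(X)\).
\item If \(\dimc X<\infty\), then any two points are joined by at most one straight curve \([0,1]\to X\). Hence a convex bicombing on \(X\) is unique and closed under taking subsegments.
\end{enumerate}
\end{theorem}

\begin{definition}
Let \(n\ge2\). Pairs \(\{x_1,y_1\},\dots,\{x_n,y_n\}\) in \(X\) form a \textit{strict matching} if one can assign real numbers \(f(x_i)\), \(f(y_i)\) to the \(2n\) points so that \(f(z)+f(z')\ge d(z,z')\) for any two of them, with equality exactly for the \(n\) given pairs.
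\end{definition}

These inequalities force \(f\) to be positive and the points to be distinct. A strict matching remains strict under small changes of the distances.

\begin{lemma}\label{lem:matching}
For \(n\ge2\), the following are equivalent: \(\dimc X\ge n\); there is a strict matching of \(n\) pairs in \(X\); \(\dimc\E(X)\ge n\).
\end{lemma}

\begin{proof}
This is essentially contained in \cite{Dress}. The first two statements are equivalent by the description of the cells above: choose one edge in each of \(n\) bipartite components. Now let the pairs \(\{e_i,e_i'\}\) form a strict matching in \(\E(X)\). By the definition of \(\E(X)\), for every \(\epsilon>0\) there are \(x_i,y_i\in X\) with
\[
d(x_i,y_i)>d(x_i,e_i)+d(e_i,e_i')+d(e_i',y_i)-\epsilon.
\]
For small \(\epsilon\), the values \(f(x_i)=f(e_i)+d(e_i,x_i)\) and \(f(y_i)=d(x_i,y_i)-f(x_i)\) show that the pairs \(\{x_i,y_i\}\) form a strict matching.
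\end{proof}

\section{Construction of \((M,d)\)}\label{sec:construction}

We call the two types of vertices of a bipartite graph \textit{points} and \textit{lines}. Consider a set of pairs \(e=(p_e,\ell_e)\), each consisting of a point and a line at graph distance at least five. To \textit{extend} the graph along these pairs means to add, for each \(e\), a path \(\ell_e,q_e,\ell_e',p_e\) with a new point \(q_e\) and a new line \(\ell_e'\). This is the step in Tits's free construction of generalized quadrangles \cite{Tits}. It preserves girth at least eight. Indeed, a cycle through one new path has length at least \(3+5\), and a cycle through several has even length greater than six.

\begin{lemma}\label{lem:seed}
Extend a cycle of length ten along its five antipodal pairs. For every \(N\), finitely many further extensions lead to a graph \(\Gamma\) that has \(N\) lines of degree two at mutual distance at least six.
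\end{lemma}

\begin{proof}
In step \(k+1\), extend along all pairs at distance at least five whose two members were created in step \(k\). Let \(n_k\) be the number of pairs used in step \(k\). For pairs \(e,f\) of the same step, the distance from \(q_e\) to \(\ell_f'\) after that step is less than five if and only if
\[
p_e=p_f,\qquad \ell_e=\ell_f,\qquad\text{or}\qquad p_f\text{ lies on }\ell_e.
\]
In this case we say that \(e\) \textit{obstructs} \(f\). The vertices created in step \(k\) induce a perfect matching. So if each of them occurs in at most \(r_k\) pairs of step \(k+1\), then each such pair obstructs, and is obstructed by, at most \(3r_k\) pairs. Thus
\[
n_{k+2}\ge n_{k+1}(n_{k+1}-3r_k).
\]
We have \(n_1=5\) and \(n_2=10\), and we may take \(r_1=2\) and \(r_k=n_k\) for \(k\ge2\). Hence \(n_3\ge4n_2\). By induction, \(n_{k+1}\ge4n_k\) and \(n_{k+2}\ge n_{k+1}n_k\) for all \(k\ge2\). Therefore \(n_{k+1}/n_k\to\infty\), and some step contains pairs \(e_1,\dots,e_{2N}\) none of which obstructs another.

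Stop after that step, and extend along the pairs \((q_{e_i},\ell'_{e_{N+i}})\) for \(i\le N\). The \(i\)th new line carries \(q_{e_i}\) and a new point of \(\ell'_{e_{N+i}}\). No line meets two of these \(N\) lines, as required.
\end{proof}

Put \(m_k=2^{k+5}\) and \(\Delta_k=2^8m_k\).

\begin{lemma}\label{lem:layers}
There is a graph \(H\) of girth at least eight with vertex set \(W=W_0\sqcup W_1\sqcup\dotsb\), where \(|W_{k-1}|=\Delta_k^6\), such that edges join only consecutive layers, and each vertex of \(W_k\), \(k\ge1\), has exactly \(m_k\) neighbors in \(W_{k-1}\).
\end{lemma}

\begin{proof}
We argue greedily, as in \cite{Goodwin,Lytchak}. Add the \(64\Delta_k^6\) vertices of \(W_k\) one at a time, keeping all degrees at most \(\Delta_k\). A vertex of \(W_{k-1}\) needs at least \(\Delta_k/2\) new edges to reach degree \(\Delta_k\). Only \(64\Delta_k^6m_k=\Delta_k^7/4\) edges are added in total, so at least \(\Delta_k^6/2\ge m_k\Delta_k^5\) vertices of \(W_{k-1}\) are always available. A ball of radius four has at most \(\Delta_k^5\) vertices. Hence there are \(m_k\) available vertices at mutual distance at least six, and we join the next vertex to these.
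\end{proof}

The neighbors of \(w\in W_k\) in \(W_{k-1}\) and in \(W_{k+1}\) are its \textit{parents} and its \textit{children}, respectively. Take \(\Gamma\) as in Lemma~\ref{lem:seed} with \(N=|W_0|\), and identify \(W_0\) with the \(N\) distinguished lines. We define
\[
M=\{\text{points of }\Gamma\}\sqcup\{\text{edges of }H\}.
\]
For \(w\in W_0\), let \(Q_w\) be the set of the two points of \(\Gamma\) on \(w\). For \(w\in W_k\) with \(k\ge1\), let \(Q_w\) be the set of edges from \(w\) to its parents, which we identify with \(\{1,\dots,m_k\}\). The disjoint sets \(Q_w\) are called \textit{classes}. Put
\[
K_w=Q_w\cup\{\text{edges from }w\text{ to its children}\},\qquad
S_w=Q_w\cup\bigcup_{c\text{ child of }w}Q_c .
\]
We call \(S_w\) the \textit{family} of \(w\). Notice that \(K_w\subset S_w\).

The \textit{lines} of \(M\) are the sets \(K_w\) and the lines of \(\Gamma\) outside \(W_0\). Two distinct points are \textit{collinear}, written \(x\sim y\), if they lie on a common line, and \textit{remote} otherwise.

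\begin{lemma}\label{lem:incidence}
\begin{enumerate}
\item Two lines share at most one point, and a point off a line is collinear with at most one of its points.
\item Two distinct classes lie in at most one common family. Classes that pairwise lie in common families all lie in one family.
\end{enumerate}
\end{lemma}

\begin{proof}
The incidence graph of \(M\) is obtained by gluing \(\Gamma\) and the barycentric subdivision of \(H\) along \(W_0\). It has girth at least eight, which gives (1).

If distinct classes \(Q_v\) and \(Q_{v'}\) lie in \(S_w\), then \(v\) and \(v'\) are joined in \(H\) by a unique path of length at most two, and \(w\) is the vertex of this path in the earliest layer. For three classes that pairwise share a family, the three paths form a tree. Their lengths are \(2,2,2\) or \(1,1,2\), and in both cases they determine the same \(w\). This gives (2).
\end{proof}

Let \(\lambda\in(0,1/8)\) be a parameter, to be fixed in Section~\ref{sec:hull}, and put
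\[
\lambda_k=2^{-k}\lambda,\qquad\theta_k=\frac{\lambda_{k-1}}{2m_k},\qquad P_s(x)=\min\{x-s,0\}.
\]
For \(w\in W_k\) we define \(a_w\colon S_w\to[\lambda_k/2,\lambda_k]\) as follows. On \(Q_w\) it equals \(\lambda_k\). If \(c\) is a child of \(w\) and \(j\in Q_c\) is the edge between them, then
\[
a_w(x)=\lambda_k+\theta_{k+1}P_{j-1}(x)\qquad\text{for }x\in Q_c.
\]
In particular, \(a_w=\lambda_k\) on all of \(K_w\).

\begin{definition}
For \(x,y\in M\) we set \(d(x,y)=2-G(x,y)\), where
\[
G(x,y)=\begin{cases}
2&\text{if }x=y,\\
1&\text{if }x\sim y,\\
a_w(x)+a_w(y)&\text{if }x,y\text{ are remote and lie in }S_w,\\
0&\text{otherwise.}
\end{cases}
\]
We say that \(x\) and \(y\) \textit{interact} if \(G(x,y)>0\).
\end{definition}

Remote points never share a class, so \(G\) is well defined by Lemma~\ref{lem:incidence}. All non-zero values of \(d\) lie in \([1,2]\), so \(d\) is a metric. Every point interacts with only finitely many points.

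\begin{lemma}\label{lem:G}
\begin{enumerate}
\item Two points that belong to classes interact if and only if they lie in a common family. A point outside a family interacts with at most one class of that family.
\item If a line is not of the form \(K_w\), then a point off it interacts with at most one of its points.
\item Let \(c\in W_k\), \(k\ge1\), and \(y\notin Q_c\). Then one of the following holds.
\begin{enumerate}
\item On \(Q_c\), the function \(G(\cdot,y)-\theta_kP_s\) is constant for some \(s\in\{0,\dots,m_k-1\}\).
\item We have \(y\in K_w\) for a parent \(w\) of \(c\). If \(j\in Q_c\) is the edge to \(w\), then \(G(j,y)=1\), and \(G(\cdot,y)=2\lambda_{k-1}+\theta_kP_{j-1}\) on \(Q_c\setminus\{j\}\).
\end{enumerate}
Moreover, \(G(x,y)\le2\lambda_{k-1}\) whenever \(x\in Q_c\) is remote from \(y\).
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct points of \(\Gamma\) interact only if they are collinear. A point in no class interacts only with points of \(\Gamma\). By Lemma~\ref{lem:seed}, a line of \(\Gamma\) outside \(W_0\) has at most one point that belongs to a class. Together with Lemma~\ref{lem:incidence}, these observations give (1) and (2). Part (3) follows from the definition, since \(P_0=0\) on \(Q_c\), and the only families containing \(Q_c\) are those of \(c\) and of its parents.
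\end{proof}

\section{\((M,d)\) has combinatorial dimension at most three}\label{sec:dimension}

In this section we prove the following bound.

\begin{proposition}\label{prop:dimension}
\(\dimc M\le3\).
\end{proposition}

By Lemma~\ref{lem:matching}, we have to exclude a strict matching of four pairs. Suppose that there is one, let \(Z\) be its set of eight points, and put \(h=1-f\). Then \(h(z)+h(z')\le G(z,z')\) for distinct \(z,z'\in Z\), with equality exactly for the four pairs. Hence, for every pair \(\{x,y\}\),
\begin{equation}\label{eq:strict}
G(z,y)-G(x,y)>h(z)-h(x)\qquad\text{for all }z\in Z\setminus\{x,y\}.
\end{equation}
We write the pairs as \(\{x_i,y_i\}\) with \(h(x_i)\ge h(y_i)\). As \(G\ge0\), we have \(h(x_i)\ge|h(y_i)|\).

\begin{lemma}\label{lem:three}
Suppose that \(R\subset Z\cap Q_c\) contains at most one point of each pair, and let \(\eta\) maximize \(h\) on \(R\). Then \(|R|\le3\). If \(|R|=3\), then \(c\in W_k\) with \(k\ge1\), and some \(\zeta\in R\setminus\{\eta\}\) is paired with a point \(y\) such that
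\[
G(\zeta,y)=2\lambda_{k-1}\qquad\text{and}\qquad y\in K_{w'}\setminus Q_c,
\]
where \(w'\) is the parent joined to \(c\) by the edge \(\eta\).
\end{lemma}

\begin{proof}
If \(c\in W_0\), then \(|Q_c|=2\). So let \(k\ge1\) and \(\theta=\theta_k\), and let \(\xi\) minimize \(\theta x-h(x)\) on \(R\). For every \(s\), the function
\[
\theta P_s(x)-h(x)=\min\{\theta(x-s)-h(x),\,-h(x)\}
\]
attains its minimum over \(R\) at \(\xi\) or at \(\eta\).

Suppose that \(\zeta\in R\setminus\{\xi,\eta\}\) is paired with \(y\). By \eqref{eq:strict}, \(\zeta\) is the only minimizer of \(G(\cdot,y)-h\) on \(R\). If \(y\in Q_c\), then \(G(\cdot,y)\) is constant on \(R\), so this is impossible. Case (a) of Lemma~\ref{lem:G}(3) is impossible too. Thus we are in case (b), and \(j\) is the only point of \(\{\xi,\eta\}\) that minimizes \(\theta P_{j-1}-h\) on \(R\). The minimum equals \(-h(j)\), which is at least the value at \(\eta\). Hence \(j=\eta\). This determines \(G(\cdot,y)\) on \(R\), so there is at most one such \(\zeta\), and \(|R|\le3\).

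If \(|R|=3\), then \(\zeta\) exists and \(\xi\ne\eta\). With \(s=j-1\) we get
\[
\theta P_s(\zeta)-h(\zeta)<\theta P_s(\xi)-h(\xi)\le\theta(\xi-s)-h(\xi)\le\theta(\zeta-s)-h(\zeta).
\]
Thus \(P_s(\zeta)=0\), that is, \(G(\zeta,y)=2\lambda_{k-1}\).
\end{proof}

\begin{lemma}\label{lem:remote}
Each of the four pairs consists of remote points.
\end{lemma}

\begin{proof}
Suppose that \(u=x_4\) and \(v=y_4\) are collinear. Then \(h(u)+h(v)=1\) and \(h(u)\ge1/2\). Let \(i\le3\). Since \(G\le2\lambda<1/4\) for remote points, we have \(x_i\sim u\). Hence \(h(x_i)<h(v)\le1/2\), so \(x_i\) and \(y_i\) are remote.

Assume first that \(h(v)\le1/4\). Then \eqref{eq:strict} gives \(G(u,y_i)>1/2\), so also \(y_i\sim u\). There is a function \(b\) on the points collinear with \(u\) such that \(G(z,z')=b(z)+b(z')\) whenever two of them are remote. Indeed, if \(u\) is a point of \(\Gamma\), take \(b=0\). If \(u\) is the edge from \(w\) to its child \(c\), take \(b=a_w+a_w(u)\) on \(Q_c\setminus\{u\}\) and \(b=0\) elsewhere. The function \(h-b\) takes opposite values on the points of each of the first two pairs. A point maximizing it among these four must therefore be collinear with both points of the other pair. All three of these points are collinear with \(u\), so they lie on one line through \(u\). This is impossible, as the other pair is remote.

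Now assume that \(h(v)>1/4\). Then \(x_i\sim v\), so \(x_1,x_2,x_3\) lie on the line through \(u\) and \(v\), while the \(y_i\) do not. By \eqref{eq:strict},
\begin{equation}\label{eq:uv}
\min\{G(u,y_i),G(v,y_i)\}>G(x_i,y_i)\ge0.
\end{equation}
By Lemma~\ref{lem:G}(2), the line is of the form \(K_c\). If \(y_i\in S_c\), then \(G(\cdot,y_i)\) is constant on \(K_c\) apart from one larger value, contrary to \eqref{eq:uv}. So \(y_i\) interacts with only one class of \(S_c\). This class contains \(u\) and \(v\) and thus equals \(Q_c\). Each \(G(\cdot,y_i)\) then vanishes on \(K_c\setminus Q_c\), so by \eqref{eq:strict} at most one of \(x_1,x_2,x_3\) lies there.

Say \(x_1,x_2\in Q_c\). Apply Lemma~\ref{lem:three} with \(R=\{u,x_1,x_2\}\) and \(\eta=u\). The resulting points satisfy \(G(v,y)\le G(\zeta,y)\) and \(h(v)>h(\zeta)\), which contradicts \eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
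The points \(x_i\) interact pairwise, since \(h(x_i)\ge0\). Suppose that one of them belongs to no class. Then they all lie on a line that is not of the form \(K_w\). If \(h(x_i)\) is the smallest of the four values, then \(y_i\) interacts with the other three points by \eqref{eq:strict}. This contradicts Lemmas~\ref{lem:G}(2) and~\ref{lem:remote}.

Hence all \(x_i\) lie in one family \(S=S_w\). Let \(x_1\) maximize \(h\) on \(Z\), and let \(Q=Q_c\) be its class. We call a pair \textit{internal} if \(y_i\in S\), and \textit{external} otherwise. On \(Z\cap S\) put \(\tau=h-a_w\). Then \(\tau\) takes opposite values on the points of an internal pair. Two points \(z,z'\in Z\cap S\) from different pairs are collinear if \(\tau(z)+\tau(z')\ge0\).

\smallskip
\noindent\textit{Claim 1. If two pairs are internal, then both meet \(Q\).}

Let them be \(\{u,v\}\) and \(\{u',v'\}\), where \(u\) maximizes \(\tau\) among the four points, and \(u=x_1\) if this choice is possible. Then \(u\) is collinear with the remote points \(u'\) and \(v'\). The only lines with two points in \(S\) are \(K_w\) and the lines \(K_{c'}\) of the children \(c'\) of \(w\). So \(u\) is the edge from \(w\) to a child \(c'\), one of \(u',v'\) lies in \(Q_{c'}\), and the other lies in \(K_w\). Moreover, \(u\) is the only point of \(S\) collinear with both. Since \(a_w\) is maximal at \(u\), we have \(\tau(x_1)\ge\tau(u)\). If \(x_1\) were not one of the four points, it would also be collinear with \(u'\) and \(v'\). Hence \(x_1=u\) and \(Q=Q_{c'}\), which proves the claim.

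\smallskip
\noindent\textit{Claim 2. If an external pair \(\{x_i,y_i\}\) misses \(Q\), then \(x_i\) is the only maximizer of \(h\) on \((Z\cap S)\setminus Q\).}

By \eqref{eq:strict}, \(y_i\) interacts with \(x_1\). So \(G(\cdot,y_i)=0\) on \(S\setminus Q\), and the claim follows from \eqref{eq:strict}.

\smallskip
By the claims, at most one internal and at most one external pair miss \(Q\). By Lemma~\ref{lem:three}, at least one pair misses \(Q\).

Suppose that two pairs miss \(Q\). One of them, \(\{u,v\}\), is internal, and we may assume that \(\tau(u)\ge0\). By Claim~1 the other three pairs are external. We number them so that \(x_1,x_2\in Q\) and \(x_3\notin Q\). By \eqref{eq:strict} we have \(G(x_1,y_2)>G(x_2,y_2)\). So \(G(\cdot,y_2)=0\) on \(S\setminus Q\), and
\begin{equation}\label{eq:x2}
h(x_2)>G(x_2,y_2)+h(z)\qquad\text{for }z\in\{u,x_3\}.
\end{equation}
In particular, \(y_3\) interacts with both \(x_1\) and \(x_2\). If \(c\in W_0\), then \(S=S_c\), and no point outside \(S\) does so. Hence \(c\in W_k\) with \(k\ge1\). As \(G(\cdot,y_2)\) is not constant on \(Q\), the point \(y_2\) lies in the family of a parent of \(c\). Thus \(G(x_2,y_2)\ge\lambda_{k-1}\ge\max a_w\), and \eqref{eq:x2} gives
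\[
\tau(x_i)>h(u)\ge\tau(u)=|\tau(v)|\qquad\text{for }i=1,2.
\]
So \(u\) and \(v\) are both collinear with \(x_1\) and \(x_2\). Then they lie on \(K_c\), contrary to Lemma~\ref{lem:remote}.

Finally, suppose that only \(\{x_4,y_4\}\) misses \(Q\). Choose one point in \(Q\) from each of the other pairs, and let \(k,\eta,\zeta,y,w'\) be as in Lemma~\ref{lem:three}. Then
\begin{equation}\label{eq:y}
h(z)<h(y)\qquad\text{for }z\in\{x_4,y_4\}\setminus K_c .
\end{equation}
Indeed, if \(z\) is remote from \(\eta\), then \(h(z)<2\lambda_{k-1}-h(\eta)\le2\lambda_{k-1}-h(\zeta)=h(y)\). Otherwise \(z\in K_{w'}\), so \(G(z,\zeta)=G(y,\zeta)\), and \eqref{eq:strict} applies.

If \(w'=w\), then \(\{\zeta,y\}\) is internal, and the two claims give \(h(x_4)>h(y)\). Since \(K_c\cap S=Q\), this contradicts \eqref{eq:y}. If \(w'\ne w\), then \(y\notin S\) by Lemma~\ref{lem:incidence}(2). As \(y\) interacts with \(Q\), it does not interact with \(x_4\), and so
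\[
h(y)<-h(x_4)\le h(y_4)\le h(x_4).
\]
At most one of the remote points \(x_4,y_4\) lies on \(K_c\), so this also contradicts \eqref{eq:y}.
\end{proof}

\section{The hull of three points is not totally bounded}\label{sec:hull}

Via \(e=1-f\), we identify \(\E(M)\) with
\[
X=\big\{e\colon M\to\R : e(x)=\inf\nolimits_{y\in M}(G(x,y)-e(y))\text{ for all }x\in M\big\}.
\]
Let \(\sigma\) be any conical bicombing on \(X\). The distance from \(e\) to \(x\in M\) is \(1-e(x)\), so \eqref{eq:conical} gives
\begin{equation}\label{eq:mix}
\sigma_{ee'}(t)\ge(1-t)e+te'\qquad\text{pointwise on }M.
\end{equation}
Apart from the \(\sigma\)-convexity of balls, this is the only property of \(\sigma\) that we use.

For every \(x\) there is a point \(y\) with \(G(x,y)=0\). Hence \(0\in X\), and every \(e\in X\) with \(e\ge-r\) satisfies \(\norm e\le r\). If \(\norm e\le1/4\), then the terms with \(G(x,y)\ge1\) do not affect the infimum, and so
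\begin{equation}\label{eq:remote}
e(x)=\inf\{G(x,y)-e(y): y\text{ is remote from }x\}.
\end{equation}

For a point \(p\), let \(\alpha_p\) be the function equal to \(1\) at \(p\), to \(0\) at points collinear with \(p\), and to \(-1\) elsewhere. For a line \(\ell\), let \(\chi_\ell\) equal \(1\) on \(\ell\) and \(-1\) elsewhere. Here a line \(w\in W_0\) of \(\Gamma\) is understood to be \(K_w\). Each of these functions \(\psi\) satisfies \(\psi(x)+\psi(y)\le0\) for remote \(x,y\).

Let \(p_0,\dots,p_4\) be the points of the initial cycle in cyclic order. Let \(q\) be the point added to the line \(p_2p_3\) in the first extension, so that \(q\sim p_0\). We consider three functions, which take the following values:
\[
\begin{array}{l|rrrrrr}
&p_0&p_1&p_2&p_3&p_4&q\\\hline
\phi_0=\alpha_{p_0}&1&0&-1&-1&0&0\\
\phi_1=\chi_{p_1p_2}+\alpha_{p_2}&-2&1&2&-1&-2&-1\\
\phi_2=\chi_{p_3p_4}+\alpha_{p_3}&-2&-2&-1&2&1&-1
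\end{array}
\]
Since \(\phi_i(x)+\phi_i(y)\le8G(x,y)\), there are \(e_i\in X\) with \(e_i\ge\phi_i/8\ge-1/4\). Put \(A=\{e_0,e_1,e_2\}\), and let \(C\subset B(0,1/4)\) be its closed \(\sigma\)-convex hull.

\begin{lemma}\label{lem:start}
There are constants \(\beta\in(0,1/8]\) and \(\kappa>0\), independent of \(\lambda\) and \(\sigma\), such that for every \(w\in W_0\) some \(e\in C\) satisfies \(e\ge\beta\chi_{K_w}-\kappa\lambda\).
\end{lemma}

\begin{proof}
Call a function \(\phi\) \textit{reached} if there are \(s,\kappa>0\), independent of \(\lambda\) and \(\sigma\), such that some \(e\in C\) satisfies \(e\ge s\phi-\kappa\lambda\). The functions \(\phi_i\) are reached. By \eqref{eq:mix}, so are positive linear combinations of reached functions.

Let \(\phi\) be reached, and let \(\psi\) be one of the functions \(\alpha_p\), \(\chi_\ell\), \(0\). Suppose that every \(y\) is remote from some \(x\) with \(\phi(x)\ge-\psi(y)\). Then
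\[
e(y)\le2\lambda-e(x)\le s\psi(y)+(\kappa+2)\lambda
\]
for all \(y\), and \eqref{eq:remote} gives \(e\ge s\psi-(\kappa+2)\lambda\). So \(\psi\) is reached. With Lemma~\ref{lem:incidence}(1), this yields three rules.
\begin{enumerate}
\item Suppose that a reached function is at least \(1\) at \(p\), at least \(0\) at two mutually remote points collinear with \(p\), and at least \(-1\) at a point remote from \(p\). Then \(\alpha_p\) is reached.
\item If \(\alpha_p\) and \(\alpha_{p'}\) are reached for two points \(p,p'\) of \(\Gamma\) on \(\ell\), then \(\chi_\ell\) is reached. Here we use \(\phi=\alpha_p+\alpha_{p'}\). For \(y\notin\ell\) take \(x\in\{p,p'\}\), and for \(y\in\ell\) take \(x\) on a second line through \(p\) or \(p'\).
\item If \(\chi_\ell\) and \(\chi_{\ell'}\) are reached for two disjoint lines, then \(0\) is reached. Here we use \(\phi=\chi_\ell+\chi_{\ell'}\) and take \(x\in\ell\cup\ell'\).
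\end{enumerate}
Apply (1) to \(\phi_1+2\phi_0\), \((2\phi_1+\phi_2)/3\), \((\phi_1+2\phi_2)/3\) and \(\phi_2+2\phi_0\). The table shows that \(\alpha_{p_1},\dots,\alpha_{p_4}\) are reached. By (2), so are the functions of the five initial lines.

Now consider a path \(\ell,q',\ell',p\) added in an extension, where \(\chi_\ell\) and \(\alpha_p\) are reached. Their sum is \(1\) at \(q'\), it is \(0\) at \(p\) and on \(\ell\setminus\{q'\}\), and it is at least \(-1\) on all lines through \(p\). So \(\alpha_{q'}\) is reached by (1), and \(\chi_{\ell'}\) by (2). By induction, \(\chi_{K_w}\) is reached for all \(w\in W_0\). By (3) the function \(0\) is reached, so \eqref{eq:mix} allows us to lower the finitely many factors \(s\) to a common value \(\beta\).
\end{proof}

We now fix \(\lambda\) so that \((\kappa+6)\lambda<\beta/3\). Consider the \(\sigma\)-convex set \(C'=C\cap B(0,2\beta)\), and put
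\[
\beta_k=\min_{w\in W_k}\ \sup_{e\in C'}\ \min_{x\in K_w}e(x).
\]
The points given by Lemma~\ref{lem:start} lie in \(C'\), so \(\beta_0\ge\beta-\kappa\lambda\). The next estimate is the key step.

\begin{proposition}\label{prop:loss}
For every \(k\ge1\),
\[
\beta_k\ge\beta_{k-1}-\frac{4\beta}{m_k-3}-3\lambda_{k-1}.
\]
\end{proposition}

\begin{corollary}\label{cor:noncompact}
\(C\) is not totally bounded.
\end{corollary}

\begin{proof}
We have \(\sum_{k\ge1}4/(m_k-3)\le1/6\), and so \(\beta_k\ge\beta-\beta/6-(\kappa+6)\lambda>\beta/2\) for all \(k\). Choose \(w_k\in W_k\), \(x_k\in Q_{w_k}\) and \(e^k\in C\) with \(e^k(x_k)>\beta/2\). If \(|k-l|\ge2\), then \(G(x_k,x_l)=0\). Hence \(e^l(x_k)<-\beta/2\), and \(\norm{e^k-e^l}>\beta\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loss}]
Fix \(w\in W_k\), and write \(Q=Q_w=\{1,\dots,m\}\) and \(\theta=\theta_k\). Let \(e\in C'\). For all \(x,y,i\in M\),
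\begin{equation}\label{eq:through}
G(x,y)-e(y)\ge e(i)+G(x,y)-G(i,y).
\end{equation}
By \eqref{eq:remote} and Lemma~\ref{lem:G}(3), it follows that for \(x\in Q\),
\[
e(x)\ge\min_{0\le s<m}\ \max_{i\in Q\setminus\{s+1\}}\big(e(i)+\theta P_s(x)-\theta P_s(i)\big).
\]
For \(2\le j\le m-2\) and \(b\in\R\), this gives two implications:
\begin{align}
e(j+1)\ge b,\quad e(j+2)\ge b-\theta\quad&\Longrightarrow\quad e(j-1)\ge b-2\theta,\label{eq:ruleA}\\
e(j+1)\ge b,\quad e(j-1)\ge b-\theta\quad&\Longrightarrow\quad e\ge b+\theta P_j\text{ on }Q.\label{eq:ruleB}
\end{align}
For \eqref{eq:ruleA}, take \(i=j+1\) if \(s\ne j\), and \(i=j+2\) if \(s=j\). For \eqref{eq:ruleB}, take \(i=j+1\) if \(s<j\), and \(i=j-1\) if \(s\ge j\).

For \(j\in Q\), let \(V_j\) be the supremum of all \(b\) such that some \(e\in C'\) satisfies \(e\ge b+\theta P_j\) on \(Q\). Since \(P_{j+1}\le P_j\le P_{j+1}+1\), we have
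\begin{equation}\label{eq:increments}
0\le V_{j+1}-V_j\le\theta.
\end{equation}
Put \(t=\theta/(4\beta)\in(0,1)\). We claim that for \(2\le j\le m-2\),
\begin{equation}\label{eq:concave}
2V_j\ge V_{j-1}+V_{j+1}+t(\beta_{k-1}-V_{j+1}).
\end{equation}

Let \(b_\pm<V_{j\pm1}\), and choose \(e_\pm\in C'\) with \(e_\pm\ge b_\pm+\theta P_{j\pm1}\) on \(Q\). Let \(b_0<\beta_{k-1}\). The edge \(j+1\) lies on the line of a parent of \(w\), so there is \(g\in C'\) with \(g(j+1)\ge b_0\). As \(\norm g\le2\beta\), we also have \(g(j+2)\ge b_0-4\beta\). Put
\[
e=\sigma_{e_+g}(t)\qquad\text{and}\qquad b=(1-t)b_++tb_0 .
\]
By \eqref{eq:mix}, \(e(j+1)\ge b\) and \(e(j+2)\ge b-\theta\). So \(e(j-1)\ge b-2\theta\) by \eqref{eq:ruleA}. Since \(e_-\ge b_-\) at both \(j-1\) and \(j+1\), the point \(\sigma_{ee_-}(1/2)\) satisfies the hypothesis of \eqref{eq:ruleB} with \((b+b_-)/2\) in place of \(b\). Thus \(2V_j\ge b+b_-\), and \eqref{eq:concave} follows.

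Summing \eqref{eq:concave} over \(j\) and using \eqref{eq:increments}, we obtain
\[
(m-3)\,t\,(\beta_{k-1}-V_m)\le(V_2-V_1)-(V_{m-1}-V_{m-2})\le\theta .
\]
Hence
\[
V_1\ge V_m-m\theta\ge\beta_{k-1}-\frac{4\beta}{m-3}-\frac{\lambda_{k-1}}2 .
\]
As \(P_1=0\) on \(Q\), we have \(V_1=\sup_{e\in C'}\min_Qe\). Finally, let \(x\in K_w\), and let \(y\) be remote from \(x\). Then \(y\notin K_w\), so \(y\) is remote from some \(i\in Q\), and \(G(i,y)\le2\lambda_{k-1}\). By \eqref{eq:remote} and \eqref{eq:through}, every \(e\in C'\) therefore satisfies \(\min_{K_w}e\ge\min_Qe-2\lambda_{k-1}\). This completes the proof.
\end{proof}

\section{Convexity in dimension two}\label{sec:two}

From now on, convexity of sets and functions refers to the unique convex bicombing of the space at hand. The distance to a convex set is a convex function. Our first lemma provides further convex functions. It reflects the fact that matrices of tropical rank two come from trees \cite{DSS}.

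\begin{lemma}\label{lem:cocycle}
Let \(E\) be a metric space with a convex bicombing and \(\dimc E\le2\). Let \(B=B(x,\rho)\), and let \(L\subset E\) be finite and non-empty. Suppose that \(B\) and \(L\) have diameter at most \(\delta\), and that their distance exceeds \(3\delta\). Put
\[
[y,y']=\tfrac12\max_{l\in L}\big(d(y,l)-d(y',l)\big)+\tfrac12\min_{l\in L}\big(d(y,l)-d(y',l)\big).
\]
Then the \(1\)-Lipschitz function \([\,\cdot\,,x]\) is convex on \(B\).
\end{lemma}

\begin{proof}
If \(y'\) is the midpoint of the geodesic of the bicombing from \(y\) to \(y''\), then \(d(y'',l)-d(y',l)\ge d(y',l)-d(y,l)\) for all \(l\). Hence \([y'',y']\ge[y',y]\). So it suffices to prove that \([y_1,y_2]+[y_2,y_3]+[y_3,y_1]=0\) for all \(y_1,y_2,y_3\in B\).

Put \(\delta_{ij}=\max_l(d(y_i,l)-d(y_j,l))\), with indices modulo three. These numbers satisfy the triangle inequality. We must show that the non-negative numbers
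\[
s=\delta_{12}+\delta_{23}+\delta_{31}\qquad\text{and}\qquad s'=\delta_{21}+\delta_{32}+\delta_{13}
\]
are equal. Suppose that \(s>s'\), and let \(l_i\) attain \(\delta_{i,i+1}\).

We claim that the identity is the only permutation \(\pi\) that maximizes \(\sum_id(y_{\pi(i)},l_i)\). The two cyclic permutations lower the sum by \(s\) and by at least \(s-s'\). If exchanging \(1\) and \(2\) did not lower it, then \(l_2\) would attain \(\delta_{12}\). This would give \(\delta_{12}+\delta_{23}\le\delta_{13}\), and so \(s\le\delta_{13}+\delta_{31}\le s'\). The other transpositions are treated in the same way.

By linear programming duality, there are numbers with \(f(y_i)+f(l_j)\ge d(y_i,l_j)\), where equality holds exactly if \(i=j\). We may normalize them so that \(f(y_1)=f(l_1)>3\delta/2\). Then all six values exceed \(\delta/2\). So the pairs \(\{y_i,l_i\}\) form a strict matching, which is impossible.
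\end{proof}

For the rest of this section, let \(E\) be the injective hull of a finite metric space with \(\dimc E\le2\), and let \(\sigma\) be its convex bicombing. On a two-cell, each coordinate function is constant or agrees, up to sign and an additive constant, with one of two free coordinates. So the cell is a convex polygon in \(\ell_\infty^2\) whose sides are parallel to the axes or to the diagonals. Each distance function \(d(z,\cdot)\) is piecewise affine, and on two-dimensional pieces its gradient is \(\pm(1,0)\) or \(\pm(0,1)\).

Give each two-cell the Euclidean metric in these coordinates, and keep the lengths of edges that lie in no two-cell. Closely related CAT(0) complexes appear in work of Chepoi \cite{Chepoi} and Hirai \cite{Hirai}. We need to know that the geodesics do not change.

\begin{lemma}\label{lem:cat}
These metrics fit together to a length metric \(d_2\) on \(E\) with \(d\le d_2\le\sqrt2\,d\). The space \((E,d_2)\) is CAT(0), and its geodesics are those of \(\sigma\) up to parametrization. A geodesic that avoids the vertices and is axis-parallel in one two-cell is axis-parallel throughout.
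\end{lemma}

\begin{proof}
Near an interior point of an edge, the adjacent two-cells are half-planes \(\{(r,s):s\ge0\}\) glued along \(s=0\). Such a half-plane carries the \(\ell_\infty\)-norm if the edge is axis-parallel in the cell, and the \(\ell_1\)-norm if it is diagonal. The two types cannot occur together; compare \cite{Miesch}. Otherwise, consider the balls of radius \(\epsilon\) around \((\pm\epsilon,\epsilon)\) in an \(\ell_1\)-half-plane and around \((0,\epsilon)\) in an \(\ell_\infty\)-half-plane. They meet pairwise but have no common point.

So \(d_2\) is well defined. Away from the vertices, \((E,d)\) is locally the \(\ell_\infty\)- or the \(\ell_1\)-product of a tree with \(\R\), and \(d_2\) is a multiple of the \(\ell_2\)-product. The geodesics that have constant speed in both factors form a convex bicombing for each of these metrics. By Theorem~\ref{thm:DL}(3), they agree with \(\sigma\) on small balls. Straightness is a local property, so the local \(d_2\)-geodesics avoiding the vertices are exactly the \(\sigma\)-geodesics avoiding the vertices. Along such a curve the ratio of the two speeds is constant, which gives the last assertion.

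An arc of length less than \(\pi\) in the link of a vertex spans a flat sector, whose chords are therefore \(\sigma\)-geodesics. Since these are determined by their endpoints, the link has girth at least \(2\pi\). As \(E\) is simply connected, \((E,d_2)\) is CAT(0) by the link criterion \cite[Chapter~II.5]{BH}. The same chords show that a \(\sigma\)-geodesic makes an angle of at least \(\pi\) at every vertex through which it passes. Hence it is a reparametrized \(d_2\)-geodesic.
\end{proof}

\begin{lemma}\label{lem:corner}
Let \(o,z\in E\). There is a finite set \(T\subset\R\) with the following property. Let \(x\in E\) with \(d(z,x)-d(o,x)\notin T\), and let \(0<2t<d(o,x)+d(z,x)-d(o,z)\). Put
\[
g=t+\max\{d(o,\cdot)-d(o,x),\ d(z,\cdot)-d(z,x)\}\qquad\text{and}\qquad K=\{g\le0\}.
\]
Then \(d_2(x,K)\ge\sqrt2\,t\). Moreover, the \(d_2\)-nearest point projection \(\pi\) onto \(K\) takes only finitely many values on \(\{y\notin K: d_2(y,K)>g(y)\}\).
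\end{lemma}

\begin{proof}
Subdivide \(E\) so that \(d(o,\cdot)\) and \(d(z,\cdot)\) are affine on all cells, and let \(T\) be the set of values of \(d(z,\cdot)-d(o,\cdot)\) at the vertices. By injectivity, some point lies between any two of \(o,z,x\). Let \(\gamma\) be the \(\sigma\)-geodesic from \(x\) to this point, with unit \(d\)-speed. Its length exceeds \(t\), and both distance functions decrease with unit speed along it. Their difference is constant on \(\gamma\), so \(\gamma\) contains no vertex and meets each edge at most once.

In every two-cell crossed by \(\gamma\), the two gradients are neither equal nor opposite. So they are orthogonal, and \(\gamma\) is diagonal. If \(\gamma(t)\) lies in an open two-cell, then near \(\gamma(t)\) the convex set \(K\) is a quadrant, and \(\gamma\) enters it through its apex along the bisector. Hence \(\pi(x)=\gamma(t)\) and \(d_2(x,K)=\sqrt2\,t\). For the finitely many other values of \(t\), the inequality follows because \(K\) shrinks as \(t\) grows.

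Now subdivide further, so that \(g\) is affine on all cells and \(K\) is a subcomplex. Let \(y\notin K\), and suppose that \(\pi(y)\) is not the projection of a vertex. Then the geodesic from \(\pi(y)\) to \(y\) contains no vertex. It starts in the interior of an edge of \(K\) and enters a two-cell orthogonally. The function \(g\) vanishes on this edge, so the geodesic starts along the gradient of \(g\). By Lemma~\ref{lem:cat} it is axis-parallel throughout, and so its arclength is the same for \(d\) and \(d_2\). Along it, \(g\) is convex with initial slope one. Hence \(g(y)\ge d_2(y,K)\), which proves the second assertion.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(X\) and \(A\) be as in Section~\ref{sec:hull}. Then \(X\) is injective, and \(\dimc X\le3\) by Proposition~\ref{prop:dimension} and Lemma~\ref{lem:matching}. Assertion (2) is Corollary~\ref{cor:noncompact}. It remains to find a convex bicombing. It is then unique by Theorem~\ref{thm:DL}, and \(\dimc X=3\) by Theorem~\ref{thm:two}, which we prove below.

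Every \(e\in X\) satisfies \(e\ge-\sup e\). The points at which \(e\) is positive interact pairwise, so there are only finitely many. Hence \(X\) is the union of the sets \(X_p=\{e\in X: e(p)=\norm e\}\), \(p\in M\). If \(e\in X_p\), then \(e=-\norm e\) at all points that do not interact with \(p\). So \(X_p\) is a closed bounded subset of a finite-dimensional space, and \(X\) is separable.

If \(p\) and \(p'\) do not interact, then \(\norm{e-e'}=\norm e+\norm{e'}\) for all \(e\in X_p\) and \(e'\in X_{p'}\). Thus a non-zero point between \(e'\in X_{p'}\) and \(e''\in X_{p''}\) lies in a set \(X_p\) for which \(p\) interacts with \(p'\) or \(p''\). Consequently, all geodesics with given endpoints lie in one compact set.

Choose increasing finite sets \(F_n\subset X\) with dense union, and a copy of \(\E(F_n)\) in \(X\) containing \(F_n\). By Theorem~\ref{thm:DL}, this copy has a convex bicombing \(\sigma^n\). By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which \(\sigma^n_{ee'}\) converges for all \(e,e'\in\bigcup_nF_n\). By \eqref{eq:conical}, the limit extends continuously to a convex bicombing on \(X\).
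\end{proof}

To prove Theorem~\ref{thm:two}, we approximate the hull by hulls in finite complexes. If it is not compact, then a small cap can be cut off one of these hulls, contrary to its minimality.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let \(A\subset X\) be compact and non-empty, and let \(C\) be its closed \(\sigma\)-convex hull, which is separable. We work in \(\E(X)\), which has combinatorial dimension at most two by Lemma~\ref{lem:matching}.

\smallskip
\noindent\textit{Step 1: approximation.}
Let \(p,q\in\E(X)\), and let \(r,s>0\) be rational. By injectivity, we can choose a point \(l=l(p,q,r,s)\) with
\begin{equation}\label{eq:l}
d(q,l)\le s\qquad\text{and}\qquad B(p,r)\cap B(q,r+s)\subset B(l,r).
\end{equation}
Let \(S\subset\E(X)\) be a countable set that contains dense subsets of \(A\) and \(C\), and is closed under these operations and under the midpoint map of some conical bicombing on \(\E(X)\). Write \(S\) as an increasing union of finite sets \(F_n\), with a point \(o\in A\cap F_1\). Let \(E_n\subset\E(X)\) be a copy of \(\E(F_n)\) containing \(F_n\). Let \(C_n\subset E_n\) be the closed convex hull of \(A\cap F_n\) with respect to the convex bicombing of \(E_n\).

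Fix a non-principal ultrafilter \(\omega\) on the positive integers, to which ``almost all \(n\)'' refers. We repeatedly use the usual diagonal argument: if countably many conditions are given, and any finitely many can be met for almost all \(n\), then a single sequence meets each of them for almost all \(n\).

Let \(Y\) be the ultralimit of the pointed spaces \((E_n,o)\), and let \(C_\omega\subset Y\) be that of the sets \(C_n\). Then \(Y\) contains the closure \(\overline S\), and \(\dimc Y\le2\) by Lemma~\ref{lem:matching}. The limit of the bicombings is a convex bicombing on \(Y\), and \(C_\omega\) is a closed convex set containing \(A\). The \(\sigma\)-geodesics in \(C\) are straight in \(\E(X)\), and hence in \(Y\). By Theorem~\ref{thm:DL}(3), they belong to the limit bicombing. Therefore \(C\subset C_\omega\). Put
\[
u=d(\cdot,S)\colon Y\to\R\qquad\text{and}\qquad\mu=\inf_k\ \ulim\max_{y\in C_n}d(y,F_k).
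\]
If \(\mu=0\), then \(C\) is totally bounded and we are done. We assume that \(\mu>0\) and derive a contradiction.

We have \(u\le\mu\) on \(C_\omega\). By the diagonal argument, the set \(\{y\in C_\omega: u(y)=\mu\}\) is non-empty, and \(d(o,\cdot)\) attains its maximum \(R\) on this set at some \(z=(z_n)\), where \(z_n\in C_n\). The sets
\[
V_n^k=\{y\in C_n: d(y,F_k)>\mu-1/k,\ \ d(o,y)>R-1/k\}
\]
decrease in \(k\), and for each \(k\) they contain \(z_n\) for almost all \(n\). The diagonal argument and the maximality of \(R\) give
\begin{equation}\label{eq:R}
\lim_{k\to\infty}\ \ulim\sup_{y\in V_n^k}|d(o,y)-R|=0.
\end{equation}

\smallskip
\noindent\textit{Step 2: small components.}
We show that there is a point \(x=(x_n)\), with \(x_n\in C_n\), \(u(x)=\mu\) and \(d(o,x)=R\), that has the following property. For every \(\rho>0\) there are an integer \(k\) and convex \(1\)-Lipschitz functions \(f_n\colon E_n\to[0,\infty)\) with \(0<\ulim f_n(x_n)<\infty\) such that, for almost all \(n\),
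\begin{equation}\label{eq:small}
\text{the component of \(x_n\) in \(V_n^k\cap\{f_n>0\}\) lies in \(B(x_n,\rho/2)\).}
\end{equation}

Let \(U_n^k\) be the connected component of \(z_n\) in \(V_n^k\), and put
\[
D=\lim_{k\to\infty}\ \ulim\sup_{y\in U_n^k}d(z_n,y).
\]
If \(D=0\), we take \(x=z\) and \(f_n=1\). Suppose that \(D>0\). By \eqref{eq:R}, the function \(d(z_n,\cdot)-d(o,\cdot)\) maps \(U_n^k\) onto an interval whose endpoints tend to \(-R\) and \(D-R\) in this double limit. So we can choose points \(x_n\) at which this function avoids the finite set of Lemma~\ref{lem:corner}, such that \(\ulim d(z_n,x_n)=D\) and, for each \(k\), we have \(x_n\in U_n^k\) for almost all \(n\). Then \(u(x)=\mu\) and \(d(o,x)=R\).

Given \(\rho\), choose \(0<t<\min\{D/2,\rho/8\}\). For almost all \(n\), Lemma~\ref{lem:corner} applies to \(o,z_n,x_n,t\) and yields \(g_n\), \(K_n\) and \(\pi_n\). By \eqref{eq:R} and the definition of \(D\), there is \(k\) such that \(g_n\le6t/5\) on \(U_n^k\) for almost all \(n\). The set \(\{d_2(\cdot,K_n)\le6t/5\}\) is convex by Lemma~\ref{lem:cat}. Let \(f_n\) be the \(d\)-distance to it. Then
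\[
\frac{\sqrt2-6/5}{\sqrt2}\,t\le f_n(x_n)\le t.
\]
On the component in \eqref{eq:small} we have \(d_2(\cdot,K_n)>6t/5\ge g_n\). So the continuous map \(\pi_n\) takes finitely many values there, and is therefore constant. As \(K_n\) is an intersection of two balls in an injective space, \(d(\cdot,K_n)=\max\{g_n,0\}\). Hence every point of the component is within distance \(\sqrt2\cdot6t/5<2t\) of \(\pi_n(x_n)\). This proves \eqref{eq:small}.

\smallskip
\noindent\textit{Step 3: a convex minorant of \(u\).}
We show that there are \(\rho\in(0,\mu)\) and convex \(1\)-Lipschitz functions \(\phi_n\) on the balls \(B(x_n,\rho)\subset E_n\) whose ultralimit \(\phi\) satisfies
\begin{equation}\label{eq:minorant}
\phi\le u\qquad\text{and}\qquad\phi(x)=\mu .
\end{equation}

Let \(y\in Y\), \(q\in S\) and \(\epsilon>0\). Choose \(p\in S\) and positive rationals \(r,s\) with
\[
d(y,p)<r<u(y)+\epsilon\qquad\text{and}\qquad d(y,q)-r<s<d(y,q)-u(y)+\epsilon.
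\]
By \eqref{eq:l}, there is \(l\in S\) with \(d(y,l)<u(y)+\epsilon\) and \(d(q,l)<d(y,q)-u(y)+\epsilon\). Repeating this with \(l\) in place of \(q\) and with summable errors produces a Cauchy sequence. So the set \(N(y)=\{l\in\overline S: d(y,l)=u(y)\}\) is non-empty, and
\begin{equation}\label{eq:gate}
d(y,q)=u(y)+d(q,N(y))\qquad\text{for all }q\in\overline S .
\end{equation}
In particular, \(d(p,N(y))\le2d(x,y)\) for every \(p\in N(x)\).

Suppose first that \(N(x)\) contains points \(l,l'\) at distance \(2\kappa>0\). Then \(\kappa\le\mu\). Their midpoint \(p\in\overline S\) lies in \(N(x)\) by \eqref{eq:conical}. Put \(\rho=\kappa/20\). We claim that \(d(p,\cdot)=u\) on \(B(x,\rho)\). If this fails at \(y\), choose \(q\in N(y)\) with \(d(p,q)\le3\rho\). Then \(\nu=\frac12(d(y,p)-d(y,q))\) lies in \((0,\rho]\). Put
\begin{gather*}
f(l)=f(l')=\kappa,\qquad f(p)=\kappa/2,\qquad f(q)=\kappa/2-\nu,\\
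f(y)=d(y,p)-f(p),\qquad f(x)=d(x,q)-f(q).
\end{gather*}
Since \(d(x,q)\ge\mu=d(x,p)\), we have \(f(x)+f(p)\ge d(x,p)+\nu\). Also \(f(y)+f(q)=d(y,q)+\nu\). For all other combinations of two points, except for \(\{l,l'\}\), \(\{y,p\}\) and \(\{x,q\}\), the sum of the values exceeds the distance by at least \(\kappa/2-4\rho>0\). So these three pairs form a strict matching in \(Y\), which is impossible. This proves the claim, and we take \(\phi_n=d(p_n,\cdot)\), where \(p_n\in F_n\) converges to \(p\).

Now suppose that \(N(x)=\{p\}\). Put \(\rho=\mu/30\) and \(L=S\cap B(p,3\rho)\). By \eqref{eq:gate} and the diagonal argument, there are finite sets \(L_n\subset L\cap F_n\) such that each point of \(L\) lies in almost all of them, and
\[
\ulim\max_{l\in L_n}|d(x_n,l)-\mu-d(p,l)|=0 .
\]
For almost all \(n\), Lemma~\ref{lem:cocycle} applies to \(B(x_n,\rho)\) and \(L_n\) with \(\delta=6\rho\). So \(\phi_n=\mu+[\,\cdot\,,x_n]\) is convex, and \(\phi(x)=\mu\). Bounding the maximum by the triangle inequality and the minimum by a single term, we get for every \(l\in L\)
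\[
\phi(y)\le\tfrac12d(y,p)+\tfrac12\big(d(y,l)-d(p,l)\big)\le d(y,l).
\]
As \(d(p,N(y))\le2\rho\), we have \(d(y,L)=u(y)\), and \eqref{eq:minorant} follows.

\smallskip
\noindent\textit{Step 4: removing a cap.}
Take \(\rho\) and \(\phi_n\) from Step~3, and then \(k\) and \(f_n\) from Step~2. Put
\[
B_n=C_n\cap B(x_n,\rho),\qquad J_n=B_n\setminus\big(V_n^k\cap\{f_n>0\}\big),
\]
and consider \(\Phi_n=(\phi_n,d(o,\cdot),f_n)\colon B_n\to\R^3\). Let \(v=\ulim\Phi_n(x_n)\). Let \(J\subset\R^3\) be the ultralimit of the uniformly bounded sets \(\Phi_n(J_n)\), which is compact.

Every point of \(J\) is lexicographically smaller than \(v\). Indeed, let \(y=(y_n)\) with \(y_n\in J_n\). Then \(\phi(y)\le u(y)\le\mu\). If \(\phi(y)=\mu\), then \(d(o,y)\le R\). If also \(d(o,y)=R\), then \(y_n\in V_n^k\), and hence \(f_n(y_n)=0\), for almost all \(n\).

The compact convex hull of \(J\) is therefore disjoint from \(v+[0,\infty)^3\). So there are a linear functional \(\Lambda\) with non-negative coefficients and a number \(c\) such that \(\Lambda<c\) on \(J\) and \(\Lambda(v)>c\). For almost all \(n\), the function \(\psi=\Lambda\circ\Phi_n\) is convex on \(B_n\), is smaller than \(c\) on \(J_n\), and satisfies \(\psi(x_n)>c\). Since \(A\) is compact, \(\ulim d(x_n,A)=d(x,A)\ge\mu>\rho\). Fix an \(n\) with these properties for which \eqref{eq:small} holds and \(B_n\) misses \(A\).

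Let \(O\) be the component of \(x_n\) in \(\{y\in B_n:\psi(y)>c\}\). By \eqref{eq:small}, it lies in \(B(x_n,\rho/2)\). As \(C_n\) is locally connected, \(O\) is open in \(C_n\), and \(\psi=c\) on its boundary in \(C_n\). Suppose that a geodesic of the bicombing with endpoints in \(C_n\setminus O\) meets \(O\). Then it has a subsegment in \(B_n\) with \(\psi=c\) at the endpoints and \(\psi>c\) in between. This contradicts the convexity of \(\psi\). Hence \(C_n\setminus O\) is a closed convex proper subset of \(C_n\) that contains \(A\cap F_n\), contrary to the definition of \(C_n\).
\end{proof}

\section{On conical bicombings in dimension two}

Theorems~\ref{thm:main} and~\ref{thm:two} determine the critical dimension for convex bicombings. The proof of Theorem~\ref{thm:two} depends on the uniqueness of straight curves. It does not apply to conical bicombings that are not convex, and these exist already on subsets of \(\ell_\infty^2\) \cite[Example~2.2]{DL}. We have not settled the following.

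\begin{question}
Does Theorem~\ref{thm:two} remain true for arbitrary conical bicombings?
\end{question}

\begin{thebibliography}{99}

\bibitem{BKS} G.~Basso, Y.~Krifka and E.~Soultanis, \textit{A non-compact convex hull in generalized non-positive curvature}, Math. Ann. \textbf{390} (2024); arXiv:2301.03835.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \textit{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Chepoi} V.~Chepoi, \textit{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem{DL} D.~Descombes and U.~Lang, \textit{Convex geodesic bicombings and hyperbolicity}, Geom. Dedicata \textbf{177} (2015), 367--384; arXiv:1404.5051.

\bibitem{DSS} M.~Develin, F.~Santos and B.~Sturmfels, \textit{On the rank of a tropical matrix}, in: Combinatorial and computational geometry, MSRI Publ. \textbf{52}, Cambridge Univ. Press, 2005, 213--242.

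\bibitem{Dress} A.~W.~M. Dress, \textit{Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups}, Adv. Math. \textbf{53} (1984), 321--402.

\bibitem{Goodwin} A.~Goodwin, \textit{A finite set with noncompact closed convex hull in a Hadamard space}, preprint, 2026, arXiv:2609.06455.

\bibitem{Gromov} M.~Gromov, \textit{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. \textbf{182}, Cambridge Univ. Press, 1993.

\bibitem{Hirai} H.~Hirai, \textit{Folder complexes and multiflow combinatorial dualities}, SIAM J. Discrete Math. \textbf{25} (2011), 1119--1143.

\bibitem{Isbell} J.~R. Isbell, \textit{Six theorems about injective metric spaces}, Comment. Math. Helv. \textbf{39} (1964), 65--76.

\bibitem{Lang} U.~Lang, \textit{Injective hulls of certain discrete metric spaces and groups}, J. Topol. Anal. \textbf{5} (2013), 297--331.

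\bibitem{Lytchak} A.~Lytchak, \textit{Non-compact convex hulls in CAT(0) spaces revisited}, preprint, 2026, arXiv:2609.12189.

\bibitem{Miesch} B.~Miesch, \textit{Gluing hyperconvex metric spaces}, Anal. Geom. Metr. Spaces \textbf{3} (2015), 102--110.

\bibitem{Monod} N.~Monod, \textit{Extreme points in non-positive curvature}, Studia Math. \textbf{234} (2016), 265--270.

\bibitem{Tits} J.~Tits, \textit{Endliche Spiegelungsgruppen, die als Weylgruppen auftreten}, Invent. Math. \textbf{43} (1977), 283--295.

\end{thebibliography}

\end{document}
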